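# Contact Representations of Graphs in 3D: One Box Is Hard, Few Boxes Suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider representations of graphs by interior-disjoint axis-aligned polyhedra in 3D, where edges are contacts of non-zero area. Alam et al. asked which graphs can be represented with boxes, and whether nearly planar graphs can be represented with shapes of constant complexity. For the first question, we prove that recognizing box-contact graphs in 3D is NP-complete. For the second, we prove that every graph class with hereditarily linear edge density has representations of constant complexity, and we determine the required complexity up to a constant factor. For 1-planar graphs three boxes per vertex suffice, which is within one of optimal. We also show that every planar graph has a box-contact representation with arbitrarily prescribed volumes.

## 1 Introduction

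In a *contact representation* of a graph, the vertices are interior-disjoint objects, and two of them touch when the vertices are adjacent. Thomassen [14] proved that every planar graph has such a representation with axis-aligned boxes in 3D, in which all contacts are *proper*, that is, have non-zero area. Other proofs and variants appear in [6, 8].

Alam, Evans, Kobourov, Pupyrev, Toeniskoetter and Ueckerdt [3] took the subject beyond planarity. They represented a 3-connected planar graph together with its dual by boxes. They also studied *1-planar* graphs, which can be drawn with at most one crossing per edge, and represented those with the maximum number $4n-8$ of edges by L-shaped polyhedra. Their first two open problems ask for constant-complexity representations of nearly planar graphs, and for a description of the graphs that have box-contact representations.

We begin with the latter problem. In 2D, rectangle contact graphs have a simple description in terms of separating triangles [14]. In 3D, hardness results were known for restricted models, such as unit cubes [6] and boxes whose contacts are all parallel [9]. We show that the unrestricted problem is hard. Hence there is no efficiently checkable characterization unless P = NP.

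**Theorem 1.** *It is NP-complete to decide whether a graph has a proper box-contact representation in 3D.*

The proof uses a few vertices to enclose a cell between two parallel facets. Inside this cell, a blown-up bipartite graph is forced to make its contacts on a single plane.

We next allow a vertex to consist of several boxes. Let $\beta(G)$ be the least $b$ such that $G$ has a proper contact representation by connected unions of at most $b$ boxes.

**Theorem 2.** *If $G$ has an orientation with out-degrees at most $k$, then $\beta(G)\le k+2$. For every $k$, some such graph has $\beta(G)\ge k/6$.*

Such an orientation exists exactly when every subgraph on $m$ vertices has at most $km$ edges [10]. Thus Theorem 2 applies to all the classes named in [3]. For example, ten boxes per vertex suffice for quasi-planar graphs [2], and $O(\sqrt k)$ suffice for $k$-planar graphs [12]. For 1-planar graphs the theorem gives six. A different construction does better.

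**Theorem 3.** *Every 1-planar graph $G$ satisfies $\beta(G)\le 3$.*

One box is not enough, since $K_5$ has no proper box-contact representation [3]. Theorem 3 assumes nothing about density or connectivity. However, it falls short of the specific question in [3] of whether L-shapes always suffice, which we do not settle.

Our last result concerns *proportional* representations, where the volume of each box is given. Alam, Kaufmann and Kobourov [4] constructed them for planar 3-trees and nested outerplanar graphs. We construct them for all planar graphs.

**Theorem 4.** *For every planar graph $G=(V,E)$ and every $\omega\colon V\to\mathbb R_{>0}$, there is a proper box-contact representation of $G$ in which the box of each vertex $v$ has volume $\omega(v)$.*

## 2 Preliminaries

A *box* is a product of three closed intervals of positive length. Its *lower* and *upper $i$-facets* are the sides on which coordinate $i$ is smallest and largest. A *$b$-shape* is a union of at most $b$ boxes that has connected interior.

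In a *proper contact representation*, the shapes have disjoint interiors, and two vertices are adjacent exactly when their shapes share boundary of positive area. The representation is *strict* if the shapes of non-adjacent vertices are disjoint. All our constructions are strict, and none of our negative arguments assumes strictness. So the four theorems hold under either convention.

### 2.1 Schnyder Woods

Let $T$ be a simple plane triangulation with outer vertices $r_1,r_2,r_3$. We use the following form of Schnyder's theorem [13]; see also [7].

Every inner vertex $u$ has three *parents* $\pi_1(u),\pi_2(u),\pi_3(u)$, and each inner edge is $u\pi_i(u)$ for exactly one pair $(u,i)$. Counting the faces in the three Schnyder regions of a vertex $u$ gives non-negative integers $s_1(u),s_2(u),s_3(u)$. Their sum $S$ is the number of inner faces of $T$. We have $s_i(r_i)=S$, and all three numbers are positive for inner vertices. Moreover:

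- **(S1)** If $p=\pi_i(u)$, then $s_i(p)>s_i(u)$ and $s_j(p)<s_j(u)$ for $j\ne i$.
- **(S2)** If $X$ is an edge or an inner face and $x$ is a vertex not in $X$, then for some $i$ we have $s_i(x)>s_i(y)$ for all $y\in X$.

A *placement* identifies each inner vertex $u$ with a point $(u_1,u_2,u_3)$ with negative coordinates, such that $s_i(u)<s_i(v)$ implies $u_i<v_i$. The outer vertex $r_i$ gets $0$ in coordinate $i$ and $-\infty$ in the other two. Properties (S1) and (S2) then hold for the coordinates. The *standard placement* is $u_i=s_i(u)-S$.

We compare points coordinatewise. For an inner face $f$, let $m_f$ be the coordinatewise maximum of its vertices. By (S2), each vertex of $f$ is strictly the largest in exactly one coordinate, and only the vertices of $f$ are $\le m_f$.

### 2.2 Boxes from a Placement

For an inner vertex $u$ let
$$B(u)=\prod_{i=1}^3\,[\,u_i,\ \pi_i(u)_i\,],$$
and let $B(r_i)$ be the half-space $x_i\ge0$. These boxes go back to [6] and are also used in [3]. We need the following properties for every placement.

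**Lemma 5.**

*(a) Let $u$ and $v$ be distinct vertices, not both outer. If they are non-adjacent, then $B(u)\cap B(v)=\emptyset$. If $v=\pi_i(u)$, then $B(u)\cap B(v)$ is a rectangle of positive area in the upper $i$-facet of $B(u)$.*

*(b) Let $f$ be an inner face. Then $m_f\in B(u)$ for every $u\in f$. If $B(x)$ contains a point $\le m_f$, then $x\in f$.*

*Proof.* (a) We may name the two vertices so that $u$ is inner and $v$ exceeds $u$ in at most one coordinate. Say $v_2\le u_2$ and $v_3\le u_3$, and let $p=\pi_1(u)$. The coordinatewise maximum of $u$ and $p$ is $(p_1,u_2,u_3)$. If $v\neq p$, then (S2) gives $v_1>p_1$, so the two boxes are disjoint.

It remains to consider the contact of $B(u)$ and $B(p)$. They lie on opposite sides of the plane $x_1=p_1$, and $p_2<u_2$. If $p$ is inner, then $p'=\pi_2(p)$ satisfies $p'_1<p_1$ and $p'_3<p_3<u_3$. Hence (S2), applied to the edge $up$, gives $p'_2>u_2$. So the two boxes have overlapping second intervals, and by symmetry overlapping third intervals. If $p$ is outer, this is immediate.

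(b) The second statement holds because every point of $B(x)$ is $\ge x$. The first is clear for outer $u$. Let $u\in f$ be inner and suppose that $\pi_i(u)_i<(m_f)_i$. By (S1), $\pi_i(u)$ is strictly below $m_f$ in all three coordinates. It then belongs to $f$ but is the largest in no coordinate, a contradiction. ∎

## 3 Recognizing Box-Contact Graphs

Here we prove Theorem 1. A representation depends only on the order of the box coordinates along each axis. We may therefore take the coordinates in $\{1,\dots,2|V|\}$, and the problem is in NP.

A bipartite graph $H$ with classes $A$ and $B$ is a *grid intersection graph* if it is the intersection graph of pairwise disjoint horizontal segments for $A$ and pairwise disjoint vertical segments for $B$. Recognizing these graphs is NP-complete [11]. They are exactly the bipartite intersection graphs of axis-aligned rectangles in the plane [5].

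### 3.1 The Reduction

Let $H$ be a connected bipartite graph with $n\ge2$ vertices, and put $t=4n+1$. Obtain $H[t]$ by replacing each vertex with $t$ independent *twins* and each edge with a $K_{t,t}$. The graph $G$ consists of the following parts.

1. Two non-adjacent vertices $u$ and $v$.
2. A graph $Z$, obtained from the $9\times9$ grid graph by subdividing each edge once. All its vertices are adjacent to $u$ and $v$.
3. A graph $\Theta$, consisting of two vertices joined by three internally disjoint paths of length four. All its vertices are adjacent to $u$ and $v$. Let $c_1,c_2,c_3$ be the middle vertices of the paths.
4. Three copies $H_1,H_2,H_3$ of $H[t]$. In each copy, the twins of vertices of $A$ are adjacent to $u$, and the twins of vertices of $B$ are adjacent to $v$.
5. For $j=1,2,3$, a vertex $\ell_j$ adjacent to $c_j$ and to one $A$-twin in $H_j$.

This graph can be built in polynomial time. Theorem 1 follows from the next two lemmas.

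**Lemma 6.** *If $H$ is a grid intersection graph, then $G$ has a strict box-contact representation.*

*Proof.* Represent $\Theta$ in the $xy$-plane by two horizontal bars joined by three well-separated columns of three rectangles each. Away from it, represent $Z$ by large squares joined by narrow rectangles. Give all these rectangles the $z$-range $[0,2]$. Let $u$ and $v$ be large plates with $z$-ranges $[-1,0]$ and $[2,3]$.

Take a segment representation of $H$. After extending and shifting the segments slightly, they lie on distinct lines and meet only in interior points. Replace each segment with $t$ thin, disjoint, parallel bars. Give the horizontal bars the $z$-range $[0,1]$ and the vertical bars the $z$-range $[1,2]$. This represents $H[t]$ with the required contacts to $u$ and $v$.

Place a copy, shrunk in $x$ and $y$, just to the right of each $c_j$ and within its $y$-range. Finally, let $\ell_j$ run from $c_j$ to the left end of the chosen horizontal bar. Give it the $y$-range of that bar and the $z$-range $[\frac13,\frac23]$. It meets no other box. ∎

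### 3.2 Forcing a Plane

**Lemma 7.** *If $G$ has a proper box-contact representation, then $H$ is a grid intersection graph.*

*Proof.* We identify the vertices with their boxes.

**Claim 1.** *The boxes $u$ and $v$ are disjoint.*

Otherwise their intersection has zero area. Then in two coordinates, say $x$ and $z$, their intervals meet in a single point, say $0$. Every box of $Z$ meets both $u$ and $v$, so it meets the line $x=z=0$. A point lies in at most eight interior-disjoint boxes. Hence the $y$-ranges of the boxes of $Z$ define an interval supergraph of $Z$ with clique number at most 8. So $Z$ has pathwidth at most 7, whereas the $9\times9$ grid has pathwidth 9. △

We may thus assume that the top of $u$ is at $z=0$ and the bottom of $v$ is at $z=1$.

**Claim 2.** *For some $j$, all boxes of $H_j$ lie in the slab $0\le z\le1$.*

The $z$-range of every box of $\Theta$ contains $[0,1]$. So the projections of these boxes to the $xy$-plane are interior-disjoint rectangles, and adjacent ones share a segment. Joining the centers of the rectangles through these segments gives a plane drawing of $\Theta$.

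In this drawing, one of the three paths lies inside the cycle $C$ formed by the other two. Let it be the path through $c_j$. Let $\gamma$ be the closed curve that draws $C$, and let $\Omega$ be its inside.

Consider a point $p\in\Omega$ that lies in no rectangle of $C$. The ray from $p$ to the right meets $\gamma$, and hence meets a rectangle of $C$. This rectangle lies entirely to the right of $p$, and it meets the projection of $u$. The same holds in the other three directions, so the projection of $u$ contains $p$. So does the projection of $v$. It follows that the boundary of the cell $\Omega\times[0,1]$ is covered by $u$, $v$ and the boxes of $C$.

Consequently, the interior of any other box lies entirely inside or entirely outside the cell. Two such boxes with a proper contact lie on the same side, because the interior of their union is connected and avoids all other boxes. The box $c_j$ is inside. Since $H_j$ is connected and is joined to $c_j$ through $\ell_j$, all its boxes are inside as well. △

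Fix this $j$. Every $A$-twin has a proper contact with $u$, so its bottom is at $z=0$. Thus the $A$-twins have interior-disjoint projections. Likewise, the $B$-twins have their tops at $z=1$ and have interior-disjoint projections.

Call a contact between an $A$-twin and a $B$-twin *lateral* if it is not parallel to the $xy$-plane.

**Claim 3.** *There are at most $4tn$ lateral contacts.*

In a lateral contact, a side of one projected rectangle overlaps an opposite side of the other. The overlap begins at the left or lower endpoint of one of these two sides, and we charge the contact to that side. A side is charged at most once, because the rectangles of the other class are interior-disjoint. There are $4tn$ sides. △

Choose one twin of each vertex of $H$ uniformly and independently. The expected number of lateral contacts among the chosen boxes is at most $4tn/t^2<1$. Fix a choice with none.

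For each edge $ab$ of $H$ with $a\in A$, the top of the chosen box $a$ is then at the same height as the bottom of $b$. As $H$ is connected, all these heights are equal. Hence two chosen boxes are adjacent exactly when the interiors of their projections intersect. Shrinking the projections slightly represents $H$ as an intersection graph of rectangles. By [5], $H$ is a grid intersection graph. ∎

## 4 Representations with Few Boxes per Vertex

### 4.1 Sparse Graphs

Here we prove Theorem 2. The upper bound uses two families of crossing bars, a standard device in 3D orthogonal drawing.

*Proof of Theorem 2.* Let the vertices be $1,\dots,n$, and write $J_i=[2i,2i+1]$. Give vertex $i$ the boxes
$$X_i=[2i,2n+1]\times J_i\times[0,i],\qquad Y_i=J_i\times[2,2i+1]\times[i,n+1].$$
The boxes $X_i$ are pairwise disjoint, and so are the boxes $Y_i$. The projections of $X_i$ and $Y_j$ meet only if $i\le j$, and their $z$-ranges meet only if $j\le i$. So they touch exactly when $i=j$, and that contact is proper.

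For each edge $ij$ with $i<j$, add the box $J_j\times J_i\times[i,j]$ to the shape of the tail of the edge. This box has proper contacts with $X_i$ and $Y_j$ and meets nothing else. Each vertex uses at most $k+2$ boxes.

For the lower bound, note that a representation by $b$-shapes determines its graph through the order of $2bn$ numbers on each axis. So, for fixed $b$, at most $(2bn)^{6bn}=n^{(6b+o(1))n}$ graphs on $\{1,\dots,n\}$ have $\beta\le b$.

On the other hand, fix $m=\lceil n/\log n\rceil$ vertices and let each remaining vertex choose $k$ neighbors among them. This gives $\binom mk^{n-m}=n^{(k-o(1))n}$ graphs with out-degrees at most $k$. If all of them have $\beta\le b$ for arbitrarily large $n$, then $b\ge k/6$. ∎

### 4.2 Skeletons of 1-Planar Graphs

A *skeleton* is a connected loopless multigraph $P$, embedded in the sphere, with the following properties.

- Every face is bounded by a cycle of length 3 or 4. The faces of length 4 are *kites*, and a pair of opposite vertices of a kite is a *diagonal*.
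- No diagonal is an adjacent pair of $P$, and no two kites have a common diagonal.

Let $P^+$ be the simple graph whose edges are the adjacent pairs of $P$ and all diagonals. The next lemma is the usual augmentation of a 1-planar drawing.

**Lemma 8.** *Every 1-planar graph arises from some $P^+$ by deleting vertices and edges that are not diagonals.*

*Proof.* We may assume that the graph has an edge. Take a 1-planar drawing with the fewest crossings, so that any two crossing edges have four distinct ends. At each crossing, join consecutive ends by four new uncrossed edges that run alongside the crossing edges.

No crossed edge is parallel to an uncrossed one, since it could otherwise be redrawn without its crossing. Deleting all crossed edges therefore leaves kites whose diagonals are as required.

Connect the components by paths through new vertices. Then put a new vertex into each face other than these kites, and join it to all corners of that face. ∎

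The following is a version of Ackerman's theorem that a 1-planar graph is the union of a planar graph and a forest [1]. The proof uses his idea.

**Lemma 9.** *In a skeleton $P$, one can select one diagonal of each kite so that the selected diagonals form a spanning forest, in which the ends of every edge of $P$ lie in different trees. The selection may be prescribed for one kite.*

*Proof.* We treat the kites one at a time, starting with the prescribed one, and maintain the stated property. Isolated vertices count as trees.

Let $abcd$ be the next kite. Suppose that $ac$ cannot be selected. Then $a$ and $c$ lie in one tree, or in two trees joined by an edge of $P$. In either case they are joined by a path that consists of selected diagonals and at most one edge of $P$, and that uses only vertices of their trees. If $bd$ cannot be selected either, there is a similar path from $b$ to $d$.

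The trees of $a$ and $c$ differ from those of $b$ and $d$, because consecutive vertices of the kite are adjacent. So the two paths are disjoint curves outside the kite, and their ends alternate on its boundary. This is impossible. ∎

### 4.3 Three Boxes for 1-Planar Graphs

We represent $P^+$ by induction, splitting $P$ along parallel edges. Each shape has a *main box*, and some shapes have two additional thin boxes.

A *free wedge* for a pair $x,y$ is a box with two perpendicular facets that lie on the main boxes of $x$ and $y$, respectively. Its interior must avoid these two shapes, and it must be disjoint from all others.

**Lemma 10.** *Let $P$ be a skeleton with an edge $uv$. Represent $u$ and $v$ by the half-spaces $x_1\ge0$ and $x_2\ge0$, regarded as main boxes. The other vertices can be represented by interior-disjoint 3-shapes in the region $x_1,x_2\le0$ so that the following hold.*

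*(i) Apart from the pair $uv$, adjacent vertices of $P^+$ have a proper contact, and non-adjacent ones are disjoint.*

*(ii) For each adjacent pair $xy\ne uv$ of $P$, the two shapes meet only within one facet of the main box of $x$ or $y$. This facet, the* plug *of $xy$, does not belong to $u$ or $v$, and it has no proper contact with a third shape.*

*(iii) Every adjacent pair of $P$ has a free wedge whose two walls do not lie on plugs.*

*Proof.* We use induction on the number of edges. Since the shapes are bounded, the pair $uv$ always has a free wedge far along the third axis.

**Case 1: $P$ has two parallel edges, with ends $x$ and $y$.** These edges split the sphere into two disks. Identifying the two edges in each disk gives two smaller skeletons $P_1$ and $P_2$, where $P_1$ contains the edge $uv$. The graph $P^+$ is the union of $P_1^+$ and $P_2^+$, which share only $x$ and $y$.

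Represent $P_1$ by induction, and shrink its free wedges so that they are pairwise disjoint. Represent $P_2$ by induction with distinguished edge $xy$. After scaling, translating, and permuting or reflecting the axes, the shapes and free wedges of $P_2$ fit into the free wedge of $xy$. They touch only its two walls. Properties (i)–(iii) follow.

**Case 2: $P$ is simple.** Choose a face at $uv$. It is either a triangle $uvd$ or a kite $uvcd$. Apply Lemma 9, prescribing the diagonal $uc$ in the second case.

Root the trees of the forest so that $u$ and $v$ are roots, and assign each selected diagonal to its end farther from the root. Each vertex receives at most one diagonal. The vertices $u$ and $v$ receive none, and $uc$, if present, is assigned to $c$.

Adding the unselected diagonals to $P$ gives a simple triangulation $T$. Take $uvd$ as its outer face, with $(r_1,r_2,r_3)=(u,v,d)$, and use the standard placement. The main boxes are the boxes $B(x)$, except that we cut $B(d)$ down to $[-N,0]^2\times[0,1]$, where $N=S+2$.

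By Lemma 5, these boxes realize exactly the edges of $T$. The plug of an edge $x\pi_i(x)$ is the upper $i$-facet of $B(x)$. The plugs of $du$ and $dv$ are the upper 1-facet and the upper 2-facet of $B(d)$. It remains to realize the selected diagonals and to find free wedges. Put $\varepsilon=1/10$.

*Two segments at each inner edge.* Let $ab$ be an inner edge of $T$, with faces $f=abw$ and $g=abw'$. By symmetry of the coordinates we describe the case $b=\pi_1(a)$. Put $q=(b_1,a_2,a_3)$.

In both faces, $b$ is the largest in coordinate 1. So each of $w$ and $w'$ is the largest of its face in coordinate 2 or 3. They cannot use the same coordinate, since then $w\le m_g$ or $w'\le m_f$. Hence we may assume that
$$m_f=(b_1,w_2,a_3),\qquad m_g=(b_1,a_2,w'_3).$$
Let $\sigma(ab)$ be the union of the segments from $q$ to $m_f$ and from $q$ to $m_g$. They are axis-parallel and have integer endpoints. By Lemma 5, they lie in $B(a)\cap B(b)$.

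*Selected diagonals other than $uc$.* Let $ww'$ be such a diagonal. The other diagonal $ab$ of its kite is an inner edge of $T$. With the notation above, define two *rods*
$$R=[b_1-2\varepsilon,\,b_1-\varepsilon]\times[a_2-2\varepsilon,\,w_2]\times[a_3-2\varepsilon,\,a_3-\varepsilon],$$
$$R'=[b_1-2\varepsilon,\,b_1-\varepsilon]\times[a_2-2\varepsilon,\,a_2-\varepsilon]\times[a_3-2\varepsilon,\,w'_3].$$
They overlap in a small cube. All points of $R$ are $\le m_f$, and $R$ misses $B(a)$ and $B(b)$. By Lemma 5(b), the only main box that it can meet is $B(w)$.

Since $m_f\in B(w)$, $w_1\le b_1-1$ and $w_3\le a_3-1$, the end of $R$ lies in the lower 2-facet of $B(w)$. In the same way, $R'$ meets only $B(w')$, and it ends in the lower 3-facet of that box. Add $R\cup R'$ to the shape of the vertex to which $ww'$ is assigned. This realizes $ww'$.

Rods of different kites are disjoint. Indeed, suppose that $\sigma(ab)$ and $\sigma(a'b')$ share a point, where $ab$ and $a'b'$ are distinct unselected diagonals. This point is $\le m_f$ for a face $f$ at $ab$. By Lemma 5(b), $f$ also contains $a'b'$. But no face of $T$ contains two diagonals. So the two paths are at $\ell_\infty$-distance at least 1, while each rod stays within $2\varepsilon$ of its path.

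*The diagonal $uc$.* If the chosen face is a kite, then $h=vcd$ is an inner face of $T$ with $m_h=(c_1,0,0)$. By Lemma 5(b), the second and third intervals of $B(c)$ end at $0$. Extend $B(c)$ by moving its lower 1-facet to $x_1=-N-2$.

The added part consists of points $\le m_h$. So the only other main boxes it meets are those of $v$ and $d$, and it meets them in the same two plugs as before. It also misses $\sigma(ab)$ for every inner edge $ab$ of $T$ that is a diagonal, because the inner edges $cv$ and $cd$ of $h$ belong to $P$. As its corners are integral, it misses all rods.

Add to the shape of $c$ the two boxes
$$[-N-2,-N-1]\times[-2\varepsilon,-\varepsilon]\times[-1,3],\qquad [-N-2,0]\times[-2\varepsilon,-\varepsilon]\times[2,3].$$
The first overlaps the main box of $c$, and the second overlaps the first. They pass around $B(d)$, end on $B(u)$, and meet no other shape. This proves (i) and (ii).

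*Free wedges.* For $du$ and $dv$, take small cubes on top of $B(d)$, at the points $(0,-1,1)$ and $(-1,0,1)$.

Now let $ab$ be an inner edge of $T$ that belongs to $P$. Choose a face $f=abw$ at this edge, other than $h$. With the notation above, $m_f=(b_1,w_2,a_3)$. Put $z=(b_1,a_2+\frac12,a_3)$, and consider the cube of side $\varepsilon$ whose largest corner is $z$. Two of its perpendicular facets lie on lower facets of $B(a)$ and $B(b)$.

All points of this cube are $\le m_f$, and it misses $B(w)$. So it meets no other original box.

The point $z$ lies on $\sigma(a'b')$ for no unselected diagonal $a'b'$, since such a path lies in two boxes and only $B(a)$ and $B(b)$ contain $z$. Thus $z$ is at distance at least $\frac12$ from these paths, and the cube misses all rods.

Finally, $z\le m_h$ is impossible. It would force $h$ to be the second face at $ab$, and then $(m_h)_2=a_2<z_2$. Hence the cube also misses the parts added to $c$. It is a free wedge, which proves (iii). ∎

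*Proof of Theorem 3.* Take $P$ from Lemma 8, and apply Lemma 10 to any edge $uv$. Replace the two half-spaces with the boxes
$$[0,1]\times[-L,0]\times[-L,L]\quad\text{and}\quad[-L,1]\times[0,1]\times[-L,L]$$
for large $L$. The upper 2-facet of the first box is a plug for $uv$. We now have a strict representation of $P^+$ by 3-shapes.

Delete the shapes of the unwanted vertices. For each unwanted edge, pull its plug back into its box by $\delta>0$. By (ii), this makes the two shapes disjoint. If $\delta$ is small enough, all other contacts keep positive area and all thin boxes stay attached. ∎

## 5 Boxes with Prescribed Volumes

Here we prove Theorem 4. We use the Schnyder coordinates as exponents of the side lengths, so that their constant sum becomes a constant volume.

*Proof of Theorem 4.* By adding vertices, we may assume that $G$ is induced by some of the inner vertices of a simple triangulation $T$. Give the new vertices arbitrary weights, and scale all weights into an interval $[1,\Lambda]$. Fix $K>2\Lambda$.

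For an inner vertex $u$, define
$$\lambda_1(u)=K^{-s_1(u)},\qquad \lambda_2(u)=K^{-s_2(u)},\qquad \lambda_3(u)=\omega(u)\,K^{-s_3(u)}.$$
Starting from $(r_i)_i=0$, set $u_i=\pi_i(u)_i-\lambda_i(u)$. By (S1), the integer $s_i$ increases strictly along the path of $i$-th parents from $u$ to $r_i$. Therefore
$$K^{-s_i(u)}\ \le\ -u_i\ \le\ \Lambda K^{-s_i(u)}\left(1+K^{-1}+K^{-2}+\cdots\right)\ <\ K^{1-s_i(u)}.$$
Thus $s_i(u)<s_i(v)$ implies $u_i<v_i$, and we have a placement.

By Lemma 5, the boxes $B(u)$ for $u\in V$ form a strict contact representation of $G$. The volume of $B(u)$ is
$$\lambda_1(u)\lambda_2(u)\lambda_3(u)=\omega(u)K^{-S}.$$
A uniform scaling gives the prescribed volumes. ∎

## 6 Conclusion and Open Questions

We showed that representability by one box per vertex is NP-complete, while a constant number of boxes suffices for every hereditarily sparse class. We also showed that three boxes suffice for 1-planar graphs, and that planar graphs admit arbitrary volumes. Several questions remain.

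1. The maximum of $\beta$ over 1-planar graphs is 2 or 3. Which is it? A positive answer to the question of [3] on L-shapes would give 2.
2. Is it NP-complete to decide whether $\beta(G)\le b$ for each fixed $b\ge2$?
3. Our reduction produces graphs with large complete bipartite subgraphs. Is recognizing box-contact graphs still hard for 1-planar graphs?
4. What is the best constant factor in Theorem 2?
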